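# Short-Time Behavior of the Survival Probability from Tick Data with a Finite Clock

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the survival probability of a continuous-time random walk whose transaction times are recorded only to whole clock steps. Its stretched exponential exponent $\beta$ has usually been obtained by fitting a prescribed curve. We show that $\beta$ and the time-scale factor $\gamma$ can be recovered without such a curve, and we determine the best possible accuracy up to powers of $\log\log N$, where $N$ is the number of transactions. If the short-time power law has a relative correction of order $t^\rho$, the minimax error for $\beta$ is $(\log N)^{-2\rho+o(1)}$. For mixtures of exponential pausing times, which include the Mittag-Leffler law, it is $(\log N)^{-3\rho+o(1)}$. An explicit estimator gives the upper bounds, and the lower bounds hold near the Mittag-Leffler law itself.

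*Keywords*: Continuous-time random walk; Tick data; Survival probability; Stretched exponential function; Minimax estimation

## 1. INTRODUCTION

Scaling laws in financial markets have long been a common subject of physics and economics.$^{1}$ In tick data the times between transactions fluctuate as well as the prices, and the continuous-time random walk of Montroll and Weiss$^{2}$ describes both. Scalas *et al.*$^{3}$ applied this theory to markets, and Mainardi *et al.*$^{4}$ fitted the survival probability of BUND futures by a Mittag-Leffler function. At short times this function has the stretched exponential form

$$\Psi(t)\simeq\exp\left[-\frac{(\gamma t)^\beta}{\Gamma(1+\beta)}\right].\tag{1}$$

Kim and Yoon$^{5}$ fitted Eq. (1) to Korean Treasury Bond futures, with a time step of 10 seconds, and reported $\beta=0.82$ and $0.90$. Stretched exponentials$^{6,7}$ and mixtures of exponentials$^{8}$ have since been used for other markets.

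These values rest on an assumed curve, and Mainardi *et al.* noted that their fit fails at small times. Moreover, the limit $t\to0$ lies below the resolution of the clock, where pausing times are mostly recorded as zero. Parametric models of such zeros have been developed,$^{9,10}$ as has a likelihood method for renewal counts.$^{11}$

Two nonparametric results are closest to ours. Hall and Welsh$^{12}$ found the best rate for estimating a power-law exponent from exact observations. Comte and Duval$^{13}$ estimated the pausing-time density from discrete observations. For a fixed clock they assume a dead zone in which the density vanishes near zero, and this excludes Eq. (1). We know of no earlier nonparametric rate for $\beta$ with a fixed clock.

In this paper we obtain that rate, with upper and lower bounds that agree up to powers of $\log\log N$. We use the classical relation between generating functions of counts and of pausing times,$^{14}$ polynomial extrapolation,$^{15}$ moment matching and its duality with approximation,$^{16,17}$ and uniformization.$^{18}$ The main new steps are an exponentially accurate estimate of the Laplace transform from rounded times, and a proof that the likelihood of the whole record is nearly polynomial in any one short pausing time. Sec. 2 contains the derivations. Sec. 3 states the resulting theorem and compares it with earlier work.

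## 2. THE SURVIVAL PROBABILITY AND THE ROUNDED TRANSACTION TIMES

Let $X_1,X_2,\ldots$ be independent positive pausing times with survival probability $\Psi(t)=P(X>t)$ and Laplace transform $L(s)=Ee^{-sX}$. Price jumps are independent of them and play no role. We take the clock step as the unit of time. The initial transaction occurs at an independent time $U$, uniform on $[0,1)$. The data are

$$Y_k=\lfloor U+\Sigma_k\rfloor,\qquad \Sigma_k=X_1+\cdots+X_k,\qquad 0\le k\le N,$$

and their increments are stationary. Given $\Sigma_k$, the variable $Y_k$ takes the two neighboring integer values with mean $\Sigma_k$. Hence, for integer $m$,

$$P(Y_1=m)=E(1-|X-m|)_+,\qquad \mu_k(m):=E(m-\Sigma_k)_+=E(m-Y_k)_+.\tag{2}$$

The first identity shows that the histogram of recorded pausing times sees only the mass and mean of $X$ on $(0,1)$. It therefore does not determine $\beta$. The joint law of the record determines all of $\Psi$, because $|Y_k-\Sigma_k|<1$ gives $L(u)=\lim_k(Ee^{-uY_k})^{1/k}$ for $u>0$.

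### Two classes of pausing times

Fix $\rho,R>0$, $t_*\in(0,1]$, and compact intervals $I=[\beta_-,\beta_+]\subset(0,1)$ and $B\subset(0,\infty)$. Following Ref. 12, we consider positive variables $V$ whose law on $(0,t_*]$ has a density $p$ with

$$|p(t)-bt^{\beta-1}|\le Rt^{\beta+\rho-1},\qquad (\beta,b)\in I\times B.\tag{3}$$

Nothing is assumed beyond $t_*$, so the mean may be infinite. We define two classes $\mathcal C_\nu$.

- In $\mathcal C_2$ the pausing time $V=X$ satisfies Eq. (3), and we put $\gamma^\beta=b\Gamma(\beta)$.
- In $\mathcal C_3$ the pausing time is exponential with a random mean $Z$, and $V=Z$ satisfies Eq. (3). We put $\gamma^\beta=b\Gamma(\beta)\Gamma(1-\beta)$.

In both classes $1-\Psi(t)\sim(\gamma t)^\beta/\Gamma(1+\beta)$ as $t\to0$, which is the precise meaning of Eq. (1). Throughout, $N$ is large and $C,c$ are positive constants independent of $N$. In the upper bounds they are uniform over the class.

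With $\rho'=\min\{\rho,(1-\beta_+)/2\}$ we have

$$|L(s)-\gamma^\beta s^{-\beta}|\le C(\operatorname{Re}s)^{-\beta-\rho'},\qquad \operatorname{Re}s\ge1.\tag{4}$$

For $\mathcal C_2$ this follows by integrating Eq. (3) against $e^{-st}$. For $\mathcal C_3$ we integrate it against $(1+st)^{-1}$ and use $|1+st|\ge1+t\operatorname{Re}s$.

In both classes the law of $X$ also dominates $c$ times Lebesgue measure on a fixed interval. Therefore

$$|L(iy)|\le1-c\qquad\text{for }|y|\ge2\pi.\tag{5}$$

### Polynomials near an endpoint

Let $P$ have degree at most $d$ and satisfy $|P|\le1$ on $[0,1]$. The inequalities of Markov, Chebyshev and Bernstein$^{19}$ give

$$|P'|\le2d^2\ \text{on }[0,1],\qquad |P(w)|\le(4w)^d\ \ (w\ge1),\qquad |P(w)|\le(4|w|+3)^d\ \ (w\in\mathbb C).\tag{6}$$

Fix an even integer $q\ge2\rho+2$, and define

$$J(w)=\left(\frac{\sin n\theta}{n\sin\theta}\right)^{2q},\qquad w=\sin^2\theta.$$

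This Jackson kernel is a polynomial of degree at most $qn$. It is nonnegative on the real line, being an even power of a real polynomial. It satisfies

$$J\ge(2/\pi)^{2q}\ \text{on }[0,n^{-2}],\qquad J(w)\le\min\{1,(n^2w)^{-q}\}\ \text{on }[0,1].\tag{7}$$

We need two inequalities of Nikolskii type. For fixed $a>0$ and every $P$ of degree at most $n$,

$$\sup_{[0,n^{-2}]}|P|\le Cn^{2a}\int_0^1|P(w)|w^{a-1}dw,\qquad 
\sup_{[0,1/(4n)]}|P|\le Cn^{a}\int_0^\infty|P(x)|x^{a-1}e^{-x}dx.\tag{8}$$

To prove the first, put $a'=\max(a,1)$. By Markov's inequality, $|PJ|$ is at least half its maximum over $[0,1]$ on a subinterval of length $cn^{-2}$. Thus

$$\max_{[0,1]}|PJ|\le Cn^{2a'}\int_0^1|P|Jw^{a'-1}dw.$$

Now use $J\le(n^2w)^{a-a'}$ and the lower bound in Eq. (7). The second inequality follows by applying the first to $P(nw)(1-w)^n$, since $(1-w)^n\le e^{-nw}$.

### Recovery of the Laplace transform

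Define $G_m(z)=\sum_{k\ge0}z^k\mu_k(m)$. As a function of real $m>0$, it has the Laplace transform $s^{-2}[1-zL(s)]^{-1}$. Take $z=1/L(u)$ with $u$ large. By Eq. (4),

$$zL(u\xi)=\xi^{-\beta}+O(u^{-\rho'})\qquad\text{uniformly for }\operatorname{Re}\xi\ge1/2.$$

In this half-plane $1-\xi^{-\beta}$ has one simple zero, and it is bounded away from zero outside the disc $|\xi-1|<1/4$. By Rouché's theorem, $s=u$ is the only zero of $1-zL(s)$ with $\operatorname{Re}s\ge u/2$. Cauchy's estimate gives $-uzL'(u)=\beta+o(1)$.

We move the inversion contour to $\operatorname{Re}s=u/2$, where the integral is $O(e^{mu/2}/u)$. The residue at $s=u$ then yields

$$G_m(1/L(u))=A_ue^{mu}\,[1+O(e^{-u/2})],\qquad m=1,2,\tag{9}$$

where $A_u\asymp1/u$ does not depend on $m$.

By Eq. (2), an unbiased estimate of $\mu_k(m)$ is

$$\hat\mu_k(m)=\frac1{N-k+1}\sum_{i=0}^{N-k}(m-Y_{i+k}+Y_i)_+.$$

The phases $U+\Sigma_i$ modulo 1 form a stationary random walk on the circle. By Eq. (5), its transition operator has norm at most $1-c$ on functions of mean zero. Two terms of the sum at distance $l\ge k$ thus have covariance at most $4(1-c)^{l-k}$ in absolute value. Hence

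$$\operatorname{Var}\hat\mu_k(m)\le C(k+1)/N,\qquad k\le N/2.\tag{10}$$

Set

$$C_1=4e^{2/\beta_-},\qquad S=\left\lfloor\frac{\log N}{25C_1\log\log N}\right\rfloor,\qquad k_*=\lceil3C_1S\rceil,\qquad \hat G_m(z)=\sum_{k\le k_*}z^k\hat\mu_k(m).$$

Consider $1\le z\le1/L(4S)$. Eq. (4) gives $z\le S$ and $zL(C_1S)\le1/e$. Since $\mu_k(m)\le2e^{2C_1S}L(C_1S)^k$, the terms with $k>k_*$ contribute at most $1/2$ to $G_m(z)$.

Also $S^{k_*}\le N^{1/8}$. By Eq. (10) and Chebyshev's inequality, there is therefore an event of probability at least $1-N^{-1/2}$ on which

$$|\hat G_m(z)-G_m(z)|\le1\qquad\text{for }m=1,2\text{ and all }1\le z\le1/L(4S).$$

We work on this event. For $S\le u\le3S$ define

$$\hat L(u)=1/\inf\{z\ge1:\hat G_2(z)\ge e^u\hat G_1(z)\}.$$

Write $z=1/L(u')$. For $S/3\le u'\le4S$, Eq. (9) gives $\hat G_2/\hat G_1=e^{u'}[1+O(e^{-S/6})]$. For $0\le u'\le S/3$, we have $\hat G_1\ge1$, and monotonicity gives $\hat G_2\le Ce^{2S/3}<e^S$. The infimum is thus attained at $u'=u+O(e^{-S/6})$. Since $|L'|\le1$ on $[1,\infty)$,

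$$|\hat L(u)-L(u)|\le Ce^{-S/6},\qquad S\le u\le3S.\tag{11}$$

### Extrapolation below the clock step

For $\sigma\in\{S,2S\}$, expand $L(\sigma(1-\zeta))=\sum_ka_k\zeta^k$. This function is analytic and bounded by 1 in the unit disc. Its coefficients are

$$a_k=E\frac{e^{-\sigma X}(\sigma X)^k}{k!},\qquad\text{and in }\mathcal C_3\text{ also}\qquad a_k=E\frac{(\sigma Z)^k}{(1+\sigma Z)^{k+1}}.$$

Let $M=\lfloor S/20\rfloor$. Let $\sum_k\hat a_k\zeta^k$ be the polynomial that interpolates $\hat L(\sigma(1-\zeta))$ at the points $\zeta=-j/(8M)$, $0\le j\le M$.

On $|\zeta|\le1/8$, the moduli of the Lagrange basis polynomials sum to at most $(4M)^M/M!\le(4e)^M$. Hermite's remainder formula, with a contour of radius $3/4$, bounds the interpolation error of the exact function by $C(2/5)^M$. By Eq. (11), the total error is at most $C2^{-M}$. Cauchy's estimate gives

$$|\hat a_k-a_k|\le C8^k2^{-M}.\tag{12}$$

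Take $n=\lfloor M/(10q)\rfloor$ and $d=qn$, and write $J(w)=\sum_kJ_kw^k$. Define

$$\Theta(\sigma)=\sum_{k\le d}J_k\,\omega_k\,a_k,\qquad \omega_k=k!\,(4d)^{-k}\ \ (\nu=2),\qquad \omega_k=1\ \ (\nu=3).$$

Let $\hat\Theta(\sigma)$ be the same sum with $\hat a_k$. Eq. (6) gives $\sum|J_k|8^k\le(d+1)35^d$. Since $\omega_k\le1$ and $d\le M/10$, Eq. (12) implies

$$|\hat\Theta(\sigma)-\Theta(\sigma)|\le C(3/4)^M.\tag{13}$$

The formulas for $a_k$ show that $\Theta(\sigma)=EK(\sigma V)$, where

$$K(x)=e^{-x}J\!\left(\frac{x}{4d}\right)\ \ (\nu=2),\qquad K(x)=\frac1{1+x}J\!\left(\frac x{1+x}\right)\ \ (\nu=3).$$

Put $x_0=4d/n^2$ for $\nu=2$ and $x_0=n^{-2}$ for $\nu=3$. In both cases $K\ge0$, $K\ge c$ on $[0,x_0]$, and

$$K(x)\le C\min\{1,(x_0/x)^q\}\ \ (x\le1),\qquad K(x)\le Cx_0^q/x\ \ (x\ge1).\tag{14}$$

These bounds follow from Eq. (7), except when $\nu=2$ and $x\ge4d$. There Eq. (6) gives $K(x)\le e^{-x}(x/d)^d\le e^{-x/2}$, which is at most $C(x_0/x)^q$ because $n\le x$.

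The kernel therefore probes times of order

$$\tau_+=x_0/S\asymp S^{-\nu},$$

and the choice of $q$ ensures $x_0^q\le C\tau_+^{\beta+\rho}$. Let $D(\beta)=\int_0^\infty K(x)x^{\beta-1}dx$. Then $D(\beta)\asymp x_0^\beta$ and $|D'(\beta)|\le CD(\beta)\log S$.

We now replace the law of $V$ by $bt^{\beta-1}dt$ in $EK(\sigma V)$. By Eqs. (3) and (14), the error is $O(\tau_+^{\beta+\rho})$ from $t\le1/\sigma$ and $O(x_0^q)$ from $t>1/\sigma$. Together with Eq. (13), this gives

$$\hat\Theta(\sigma)=b\,\sigma^{-\beta}D(\beta)\,[1+O(S^{-\nu\rho})].\tag{15}$$

Our estimators are

$$\hat\beta=\log_2\frac{\hat\Theta(S)}{\hat\Theta(2S)},\qquad \hat b=\frac{S^{\hat\beta}\,\hat\Theta(S)}{D(\hat\beta)}.\tag{16}$$

They are projected onto $I$ and $B$, and given fixed values there when undefined. The estimator $\hat\gamma$ is obtained from them by the definition of $\gamma$. Eq. (15) yields

$$|\hat\beta-\beta|\le CS^{-\nu\rho},\qquad |\log(\hat\gamma/\gamma)|\le CS^{-\nu\rho}\log S.\tag{17}$$

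The exceptional event adds only $O(N^{-1/2})$ to the mean errors.

### Pausing times that the clock cannot distinguish

Let $\Lambda$ be a large integer. Consider two probability densities $\psi_i=g+f_i$, $i=0,1$, where

$$g(t)=E[Z^{-1}e^{-t/Z};\,Z\ge1/\Lambda]$$

for some positive variable $Z$, and $f_i\ge0$. Put $h=f_1-f_0$ and assume

$$\int e^{\Lambda t/2}f_i\,dt\le\frac1{100},\qquad \int e^{40\Lambda t}|h|\,dt\le1,\qquad \int t^jh\,dt=0\quad(0\le j\le12\Lambda).\tag{18}$$

We claim that the laws $\mathbb P_0,\mathbb P_1$ of the data satisfy

$$\|\mathbb P_1-\mathbb P_0\|\le2Ne^{-\Lambda/8},\tag{19}$$

where the norm is the total mass of the absolute value of a signed measure.

Changing one pausing time at a time gives

$$\mathbb P_1-\mathbb P_0=\sum_{j=1}^N\int h(x)\,\mathbb P_{j,x}\,dx.$$

Here $\mathbb P_{j,x}$ is the law of the data when $X_j=x$, earlier pausing times have density $\psi_1$, and later ones have density $\psi_0$. We bound each of the $N$ integrals in three steps.

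*Step 1: reduction to a window.* An exponential variable of mean at least $1/\Lambda$ is a geometric sum of exponential variables of rate $\Lambda$. So a pausing time drawn from $g$ splits into an independent random number of such *slow pieces*. A pausing time drawn from $f_i$ is one *fast piece*, and we also regard $X_j$ as fast. We add $3\Lambda$ slow pieces before $X_1$ and after $X_N$, and start from a uniform phase. This does not change the law of $(Y_k-Y_0)_{0\le k\le N}$.

Let $[A,A']$ be the window extending $3\Lambda$ slow pieces to each side of $X_j$, and put $m=6\Lambda$. Let $w$ be the total length of the fast pieces in the window other than $X_j$. They form at most $m$ runs of consecutive fast pausing times. By Eq. (18), each run has an exponential moment of order $\Lambda/2$ at most $\sum_{l\ge0}100^{-l}$, conditionally on the runs nearer to $X_j$. Hence

$$P(w\ge1/2)\le e^{-\Lambda/4}(100/99)^{m}\le e^{-\Lambda/8}.\tag{20}$$

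This event does not involve $x$. Outside it, we condition on everything except the lengths of the $m$ slow pieces in the window. Then $A$ is fixed.

Let $\mathbf y$ list the integer parts of all endpoints of pieces in the window, and let $Q_x$ be the conditional law of $(\mathbf y,A')$. The data are a function of $(\mathbf y,A')$ and the conditioned variables, and this function does not involve $x$. It suffices to bound $\|\int h(x)Q_x\,dx\|$.

*Step 2: the likelihood is polynomial.* Call $\mathbf y$ *regular* if $X_j$ starts in a later clock step than $A$ and ends in an earlier clock step than $A'$. Otherwise the $3\Lambda$ slow pieces on one side have total length below 1. The Poisson tail bound shows that this has probability at most $2e^{-\Lambda}$.

Fix a regular $\mathbf y$ and a compatible $A'$, and let $0\le x\le1/2$. The partial sums $\sigma_1<\cdots<\sigma_m$ of the slow lengths have joint density $\Lambda^me^{-\Lambda\sigma_m}$, where $\sigma_m=A'-A-w-x$.

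An endpoint $e$ lies at $A+\sigma_{i(e)}+c_e$, where $\sigma_0=0$ and $c_e\in[0,1)$ is the fast length preceding $e$ in the window. Each $c_e$ is either a constant or a constant plus $x$. For every integer $l\in(A,A']$, the list $\mathbf y$ specifies the two consecutive endpoints on either side of $l$. So $\mathbf y$ amounts to inequalities between $\sigma_{i(e)}$ and the thresholds $l-A-c_e$ for these endpoints.

The order of the thresholds, $0$ and $\sigma_m$ does not change as $x$ varies in $[0,1/2]$:

- Thresholds for different $l$ are ordered by $l$, because $0\le c_e<1$. For the same $l$, they are ordered by the monotonicity of $c_e$.
- A threshold is positive unless $l$ is the first integer. In that case regularity makes it independent of $x$.
- A threshold is below $\sigma_m$ unless $l$ is the last integer. In that case regularity makes its difference from $\sigma_m$ independent of $x$.

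The thresholds therefore cut $(0,\sigma_m)$ into cells whose lengths $\ell_a$ are affine in $x$. The volume of admissible $(\sigma_1,\ldots,\sigma_{m-1})$ is a sum of products $\prod_a\ell_a^{n_a}/n_a!$, over a fixed set of allocations with $\sum n_a=m-1$.

The regular part of $Q_x$ thus equals $e^{\Lambda x}\Pi(x)$ on $[0,1/2]$. Here $\Pi$ is a polynomial of degree less than $m$ whose coefficients are finite signed measures.

*Step 3: cancellation.* Replace $e^{\Lambda x}$ by its Taylor polynomial of degree $m$. On $[0,1/2]$ the relative error is at most $(\Lambda/2)^{m+1}/(m+1)!\le e^{-\Lambda}$. We obtain a measure-valued polynomial $W$ of degree at most $12\Lambda$ with

$$\|W(x)\|\le1,\qquad \|Q_x-W(x)\|\le3e^{-\Lambda}\qquad(0\le x\le1/2).$$

Apply Eq. (6) to the integrals of bounded test functions against $W$. For $x\ge1/2$ this gives $\|W(x)\|\le(8x)^{12\Lambda}\le e^{36\Lambda x}$. By Eq. (18), $\int hW\,dx=0$. Consequently

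$$\left\|\int hQ_x\,dx\right\|\le3e^{-\Lambda}+2\int_{1/2}^\infty|h|e^{36\Lambda x}dx\le5e^{-\Lambda}.$$

Adding the bound in Eq. (20) and summing over $j$ proves Eq. (19).

### Changing the exponent

Let $\psi_0(t)=E[Z^{-1}e^{-t/Z}]$ be a mixture of exponentials in $\mathcal C_\nu$. Assume that $(\beta,b)$ is interior to $I\times B$, and that the density $p_0$ of $V$ satisfies Eq. (3) with a constant $R_0<R$. Constants may now depend on $\psi_0$.

Put $\Lambda=\lceil16\log N\rceil$, $n=12\Lambda$ and $a=\beta+\rho$. Define a time $\tau\asymp\Lambda^{-\nu}$ and a weight $\chi$ by

$$\tau=\frac1{320n\Lambda},\quad \chi(t)=t^{a-1}e^{-80\Lambda t}\quad(\nu=2);\qquad 
\tau=\frac1{80n^2\Lambda},\quad \chi(t)=t^{a-1}\mathbf 1_{\{t\le1/(80\Lambda)\}}\quad(\nu=3).$$

Rescaling Eq. (8) gives, for every polynomial $P$ of degree at most $n$,

$$\sup_{[0,\tau]}|P|\le C\tau^{-a}\int_0^\infty|P|\chi\,dt.\tag{21}$$

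For a small fixed $\eta>0$, set

$$\delta=\eta\tau^\rho,\qquad \beta_1=\beta-\delta,\qquad b_1=b\tau^\delta,\qquad v(t)=b_1t^{\beta_1-1}-bt^{\beta-1}.$$

Then $v\ge0$ on $(0,\tau]$ and $\int_0^\tau v\,dt\le C\eta\tau^a$. For $t>\tau$,

$$|v(t)|\le bt^{\beta-1}\delta\log(t/\tau)\le C\eta t^{a-1}.$$

By Eq. (21), the functional $P\mapsto\int_0^\tau vP\,dt$ has norm at most $C\eta$ on the polynomials of degree at most $n$ in $L^1(\chi\,dt)$. The Hahn–Banach theorem gives a function $r$ with $|r|\le C\eta\chi$ such that

$$h_V=v\mathbf 1_{(0,\tau]}-r$$

has vanishing moments of orders $0,\ldots,n$. We add $h_V\,dt$ to the law of $V$. On $(0,t_*]$ the new density $p_1$ obeys

$$|p_1-b_1t^{\beta_1-1}|\le R_0t^{a-1}+|r|+|v|\mathbf 1_{\{t>\tau\}}\le(R_0+C\eta)t^{a-1}\le Rt^{\beta_1+\rho-1}$$

if $\eta$ is small. Also $(\beta_1,b_1)\to(\beta,b)$ as $N\to\infty$.

It remains to check positivity and Eq. (18), with $f_0(t)=E[Z^{-1}e^{-t/Z};Z<1/\Lambda]$. In both classes,

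$$\int e^{\Lambda t/2}f_0\,dt\le2P(Z<1/\Lambda)\to0.$$

It is thus enough to show that $f_1\ge0$, that $h$ has the required vanishing moments, and that $\int e^{40\Lambda t}|h|\,dt\to0$.

For $\nu=3$, the function $h_V$ is supported in $(0,1/(80\Lambda)]$, where $|r|\le p_0$. So $p_1\ge0$, the part $g$ is unchanged, and $f_1\ge0$. The pausing-time density changes by $h(t)=\int y^{-1}e^{-t/y}h_V(y)\,dy$. Hence

$$\int t^jh\,dt=j!\int y^jh_V\,dy=0\quad(j\le n),\qquad \int e^{40\Lambda t}|h|\,dt\le2\int|h_V|\,dy\to0.$$

For $\nu=2$ we have $h=h_V$, and the bounds on $v$ and $r$ give $\int e^{40\Lambda t}|h|\,dt\to0$. For positivity we use Karamata's Tauberian theorem.$^{20}$ It turns $1-Ee^{-t/Z}\sim bt^\beta/\beta$ into

$$P(Z<y)\sim\frac{by^\beta}{\beta\,\Gamma(1-\beta)},\qquad y\to0.$$

Restricting the expectation in $f_0(t)$ to $y/2\le Z<y$, with $y=\min(t,1/\Lambda)$, yields

$$f_0(t)\ge cy^{\beta-1}e^{-2\Lambda t}\ge ct^{\beta-1}e^{-2\Lambda t}\ge|r(t)|.$$

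Thus $f_1=f_0+h\ge0$.

In both cases we have constructed a density $\psi_1\in\mathcal C_\nu$. By Eq. (19) and the definition of $\gamma$,

$$\|\mathbb P_1-\mathbb P_0\|\le\frac2N,\qquad \beta-\beta_1=\delta\asymp(\log N)^{-\nu\rho},\qquad 
\log\frac{\gamma_1}{\gamma}=\frac{\delta\log\tau}{\beta_1}+O(\delta).\tag{22}$$

## 3. RESULTS AND CONCLUSIONS

Eqs. (17) and (22) give the main result.

**Theorem.** *Let $\nu\in\{2,3\}$, and let $N$ be sufficiently large.*

*(a) Uniformly over $\mathcal C_\nu$, the estimators defined by Eq. (16) satisfy*

$$E|\hat\beta-\beta|\le C\left(\frac{\log\log N}{\log N}\right)^{\nu\rho},\qquad 
E\left|\log\frac{\hat\gamma}{\gamma}\right|\le C\left(\frac{\log\log N}{\log N}\right)^{\nu\rho}\log\log N.$$

*(b) Let $\psi_0\in\mathcal C_\nu$ be any mixture of exponentials with $(\beta,b)$ interior to $I\times B$, for which Eq. (3) holds with a constant smaller than $R$. There is $\psi_1\in\mathcal C_\nu$, depending on $N$, such that all estimators $\tilde\beta,\tilde\gamma$ based on $Y_1,\ldots,Y_N$ satisfy*

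$$\max_{\psi_0,\psi_1}E|\tilde\beta-\beta|\ge\frac c{(\log N)^{\nu\rho}},\qquad 
\max_{\psi_0,\psi_1}E\left|\log\frac{\tilde\gamma}{\gamma}\right|\ge\frac{c\log\log N}{(\log N)^{\nu\rho}}.$$

Part (b) follows from Eq. (22) by the two-point argument. The sum of the two mean errors is at least the distance between the parameters times $1-\frac12\|\mathbb P_1-\mathbb P_0\|$.

The hypothesis of part (b) can be met for every $\rho$ when $R$ is large enough. For $\mathcal C_3$, take $p_0=bt^{\beta-1}$ near zero. For $\mathcal C_2$, write

$$bt^{\beta-1}=\frac b{\Gamma(1-\beta)}\int_0^\infty e^{-\lambda t}\lambda^{-\beta}d\lambda,$$

and replace the measure on $(0,\lambda_0)$ by its Gauss quadrature with $k\ge\rho/2$ nodes. This changes the function by $O(t^{2k})$. Its integral becomes a constant times $\lambda_0^{-\beta}$, and we choose $\lambda_0$ to make it 1. For both classes, then, the minimax error is $(\log N)^{-\nu\rho+o(1)}$.

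The Mittag-Leffler law is covered with $\rho=\beta$. For $\gamma=1$, its density is $t^{\beta-1}/\Gamma(\beta)+O(t^{2\beta-1})$, and its mixing density is$^{4}$

$$p(y)=\frac{\sin\pi\beta}{\pi}\,\frac{y^{\beta-1}}{1+2y^\beta\cos\pi\beta+y^{2\beta}}.$$

With exact times, the Hall–Welsh rate over $\mathcal C_2$ is $N^{-\rho/(2\rho+\beta)}$, which here is $N^{-1/3}$. With a fixed clock and $\beta=\rho=0.90$, the best rate is $(\log N)^{-1.8}$. It improves to $(\log N)^{-2.7}$ if the law is known to be a mixture of exponentials. Both statements hold up to powers of $\log\log N$.

The proof also shows how fine the clock must be to restore the exact-time rate. Let the step be $\Delta\le t_*/2$, and consider $\mathcal C_2$. The lower-bound construction applies with every rate $\Lambda$ replaced by $\Lambda/\Delta$ and with the degrees unchanged. It gives the bound $c(\Delta/\log^2N)^\rho$.

Conversely, in units of the step, Eq. (3) gives

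$$\mu_1(m)=\frac{b\Delta^\beta m^{\beta+1}}{\beta(\beta+1)}[1+O(\Delta^\rho)],\qquad m=1,2,$$

and Eq. (5) gives $\operatorname{Var}\hat\mu_1(m)\le C\Delta^\beta/N$. The estimator $\log_2[\hat\mu_1(2)/\hat\mu_1(1)]-1$, projected onto $I$, therefore has mean error at most $C[\Delta^\rho+(N\Delta^\beta)^{-1/2}]$. A step of order $N^{-1/(2\rho+\beta)}$ thus attains the Hall–Welsh rate, and such a step is necessary up to a factor $\log^2N$.

The large-time exponent $\epsilon$ considered by Kim and Yoon is much less sensitive to the clock. Rounding moves each pausing time, and so each order statistic, by less than one step. Hill's estimate$^{21}$ of $1/\epsilon$, with threshold order statistic $x>1$, therefore changes by at most $2/(x-1)$.

In conclusion, the short-time parameters of Eq. (1) can be recovered from rounded tick data without a fitted curve and without a dead zone. The necessary information lies in runs of successive transactions and is absent from the histogram. The theorem also shows that parametric error bars for $\beta$ cannot remain valid uniformly over these classes. A small difference between fitted exponents, such as that between the Korean and BUND values,$^{4,5}$ is evidence about the limit $t\to0$ only to the extent that the fitted curve is trusted below the clock step.

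These results are asymptotic and assume independent pausing times. The constants in our estimator were chosen for the proof and are too conservative for samples of practical size, and we have not reanalyzed any market data. The factor $(\log\log N)^{\nu\rho}$ between the two bounds remains open. Removing it, and extending the theory to correlated pausing times, are natural subjects for future work.
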